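\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title[Embeddings of maximal tori]{On embeddings of maximal tori in type $G_2$, and on zero-cycles in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit criterion, valid in every characteristic, for a group of type $G_2$ to contain a maximal torus of a given type. The associated variety of embeddings is rational as soon as it has a point, and it satisfies the Hasse principle over semi-global fields. We also find all types of simple groups for which a variety of embeddings can have a zero-cycle of degree one and no rational point.
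\end{abstract}

\maketitle

\section{Introduction}

Over global fields, much is known about which tori embed in a given simple group; see Prasad--Rapinchuk \cite{PR}, Lee \cite{Le}, Bayer-Fluckiger--Lee--Parimala \cite{BLP1} and Fiori--Scavia \cite{FS}. Over other fields the problem is already delicate in rank two, as Beli, Gille and Lee showed in \cite{BGL}.

Let $k$ be a field, $C$ an octonion $k$-algebra and $G=\Aut(C)$. The Weyl group of $G$ is $\ZZ/2\ZZ\times S_3$, so the type of a maximal torus is a couple $(k',l)$ of \'etale $k$-algebras of degrees $2$ and $3$. Tori of this type exist if and only if a certain homogeneous space $X$, the variety of embeddings, has a $k$-point. The main problem of \cite{BGL} is to decide when this happens. It is solved there when $l$ is not a field. For a field $l$, and in characteristic $\neq 2,3$, a criterion is given in terms of hermitian forms and Scharlau transfers \cite[5.2.6]{BGL}.

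Write $(k',a,b)$ for the octonion algebra obtained from $k'$ by doubling twice, with parameters $a$ and $b$. Our first result (Th.~\ref{th_crit}) holds for every $l$ and every field $k\ne\mathbb F_2$.

\medskip
{\it The group $G$ has a maximal torus of type $(k',l)$ if and only if
\[
C\cong\bigl(k',\,N_{l/k}(x),\,N_{l/k}(1-x)\bigr)
\]
for some $x\in l$ such that $x$ and $1-x$ are invertible.}
\medskip

Next we show that $X$ is $k$-rational whenever $X(k)\neq\emptyset$ (Th.~\ref{th_rat}). For split $G$ this is due to Anderson, Florence and Reichstein \cite{AFR}. Their proof uses a parabolic subgroup, which a non-split group of type $G_2$ does not have. Rationality leads to a local-global principle for the embedding problem (Th.~\ref{th_hasse}), which \cite{BGL} establishes over number fields.

\medskip
{\it Over the function field of a curve over any complete discretely valued field, $X$ satisfies the Hasse principle with respect to rank one valuations. If the residue characteristic is not $2$ or $3$, divisorial valuations suffice.}
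\medskip

Totaro asked whether a homogeneous space with a zero-cycle of degree $d$ has a closed point of degree dividing $d$ \cite[0.2]{To}. For $d=1$, counterexamples were found by Florence \cite{Fl} and Parimala \cite{Pa}. Theorem 4.5.3 of \cite{BGL} shows that varieties of embeddings in type $G_2$ provide further ones, over $\QQ((t))$ for instance. Over global fields there are positive results \cite{BLP2}. We settle the case $d=1$ for varieties of embeddings in every type (Th.~\ref{th_cycle}).

\medskip
{\it In types ${}^1\!A_n$ and $B_2$, over any field, a variety of embeddings with a zero-cycle of degree one has a rational point. In every other absolutely simple type there is a counterexample over $\QQ(t)$, which remains one over $\QQ((t))$.}
\medskip

We do not know whether the Hasse principle holds in type $G_2$ over $\QQ(t)$, nor whether divisorial valuations suffice in residue characteristic $2$ and $3$.

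The paper is organized as follows. Section \ref{s_gen} recalls the varieties of embeddings and their relation with hermitian forms. The criterion is proved in section \ref{s_crit}, rationality in section \ref{s_rat} and the Hasse principle in section \ref{s_hasse}. Section \ref{s_cycle}, on zero-cycles, uses only \S\ref{ss_var}.

Maximal tori in type $G_2$ were also studied by Fiori \cite{Fi} and by Hooda \cite{Ho}. The description by trace forms from which we start is found in \cite{BGL} and \cite{Fi}, and goes back to Haile, Knus, Rost and Tignol \cite{HKRT}. Section \ref{s_rat} was suggested by the work of Kuznetsov and Prokhorov \cite{KP} on forms of the Fano threefold of orthogonal triangles. Section \ref{s_hasse} rests on the patching theorems of Harbater, Hartmann and Krashen, and its local step follows the method of Colliot-Th\'el\`ene, Parimala and Suresh \cite[\S3]{CTPS}. In section \ref{s_cycle} we keep the idea of \cite[\S4.5]{BGL}, which is to confront a ramified group with an unramified torus.

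\section{Generalities on varieties of embeddings}\label{s_gen}

\subsection{Definition}\label{ss_var}
Let $G$ be a semisimple $k$-group. Let $\Psi$ be a twisted root datum of the same absolute type, equipped with an orientation with respect to $G$. We denote by $X$ the variety of oriented embeddings attached to $(G,\Psi)$, see \cite[Th.~1.6]{Le} and \cite[\S2.6]{BGL}. It is a smooth affine homogeneous space under $G$, and it is unchanged by central isogenies. For a field extension $F/k$ we use two facts.

\smallskip
(E1) We have $X(F)\ne\emptyset$ if and only if $G_F$ has a maximal torus $T$ with oriented root datum $\Psi_F$. In that case $X_F\cong G_F/T$.

(E2) If $G_F$ is quasi-split, then $X(F)\neq\emptyset$ (Kottwitz; see \cite[2.3.1]{BGL}).
\smallskip

Until the end of section \ref{s_hasse}, $G=\Aut(C)$ is of type $G_2$ and $X$ is the variety attached to $(k',l)$. As in \cite[\S5]{BGL}, the factor $S_3$ of the Weyl group is generated by the reflections in long roots. Using short roots would replace $k'$ by the quadratic algebra $k''$ whose class is the sum of $[k']$ and of the discriminant of $l$. The following result \cite[4.4.1]{BGL} is the same in both conventions.

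\smallskip
(E3) If $l$ is not a field, then $X(k)\ne\emptyset$ if and only if $C$ is split by $k'$ and by $k''$.

\subsection{Hermitian forms of rank 3}\label{ss_herm}
The following facts hold in every characteristic, see \cite[\S5.1]{BGL}. If $k'\subset C$ is a quadratic \'etale subalgebra, its orthogonal $E$ is a free $k'$-module of rank $3$. The norm of $C$ on $E$ comes from a hermitian form $h$ of trivial discriminant, and the subgroup of $G$ fixing $k'$ pointwise is $\SU(E,h)$. Every such hermitian form arises from an octonion algebra. Finally, an octonion algebra is determined by its norm.

Put $l'=l\otimes_kk'$. For $\lambda\in l^\times$ consider the symmetric bilinear form
\[
b_\lambda(u,v)=\tr_{l/k}(\lambda uv)
\]
on $l$, and its hermitian extension $t_\lambda$ to $l'$. As $b_\lambda$ is non-degenerate of odd dimension, it has a diagonalization $\langle h_1,h_2,h_3\rangle$. The multiple $h_1h_2h_3\,t_\lambda$ has trivial discriminant, and the corresponding octonion algebra is
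\[
C_\lambda=(k',-h_1h_2,-h_1h_3).
\]
It does not change when $\lambda$ is multiplied by an element of $k^\times l^{\times2}$. The next lemma is a form of \cite[5.2.2]{BGL}. We prove it because characteristic $2$ is excluded there.

\begin{lemma}\label{lem_lambda}
We have $X(k)\neq\emptyset$ if and only if $C\cong C_\lambda$ for some $\lambda\in l^\times$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus of $G$. Over a separable closure, $T$ is conjugate to the diagonal torus of $\SL_3$ acting on Zorn's algebra. Thus $C^T$ is a quadratic \'etale subalgebra, and $T$ has six distinct weights $\pm\varepsilon_1,\pm\varepsilon_2,\pm\varepsilon_3$ on its orthogonal $E$. The Weyl group acts on $C^T$ through $\ZZ/2\ZZ$, and on the three pairs $\{\pm\varepsilon_i\}$ through $S_3$. So if $T$ has type $(k',l)$, then $C^T\cong k'$ and $l$ is the algebra of the Galois set of these pairs.

The three pairs decompose $E$ geometrically into orthogonal $k'$-lines. By descent, $l$ acts on $E$ by self-adjoint operators, and $E$ is free of rank one over $l'$. Since the trace form of $l'/k'$ is non-degenerate, $h\cong t_\lambda$ for some $\lambda\in l^\times$. Hence $C\cong C_\lambda$.

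Conversely, assume $C\cong C_\lambda$. After scaling $\lambda$, the form $t_\lambda$ has trivial discriminant, so that $\SU(l',t_\lambda)\subset G$. This subgroup contains the torus $\{z\in l'\mid z\bar z=1,\ N_{l'/k'}(z)=1\}$, whose type is $(k',l)$ by the description above.
\end{proof}

\section{Embedding a torus in a group of type $G_2$}\label{s_crit}

We write $N=N_{l/k}$ and $\tr=\tr_{l/k}$.

\subsection{Orthogonal bases of a cubic algebra}

\begin{lemma}\label{lem_diag}
Let $x$ be a generator of the $k$-algebra $l$ such that $x(1-x)\in l^\times$, and let $f$ be its characteristic polynomial. Put $\lambda(x)=\bigl(x(1-x)f'(x)\bigr)^{-1}$. Then
\[
C_{\lambda(x)}\cong(k',N(x),N(1-x)).
\]
\end{lemma}

\begin{proof}
Put $s(z)=\tr(z/f'(x))$. By Euler's formulas, $s(1)=s(x)=0$ and $s(x^2)=1$. For $c\in k$ with $f(c)\ne0$, the element $f(c)/(c-x)$ is a monic quadratic polynomial in $x$. Therefore $s(1/(c-x))=1/f(c)$, which gives $s(1/x)=1/N(x)$ and $s(1/(1-x))=1/N(1-x)$.

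We have $b_{\lambda(x)}(u,v)=s\bigl(uv/(x(1-x))\bigr)$. On the basis $x(1-x),\,1-x,\,x$, the mixed products are $s(1-x)$, $s(x)$ and $s(1)$, which vanish. The diagonal entries are
\[
s(x-x^2)=-1,\qquad s\Bigl(\frac{1-x}{x}\Bigr)=\frac1{N(x)},\qquad s\Bigl(\frac{x}{1-x}\Bigr)=\frac1{N(1-x)}.\qedhere
\]
\end{proof}

The point is that these special forms exhaust all the $b_\lambda$ up to similarity.

\begin{proposition}\label{prop_all}
Assume that $k$ is infinite. Every $\lambda\in l^\times$ belongs to $\lambda(x)\,k^\times l^{\times2}$ for some $x$ as in Lemma \ref{lem_diag}.
\end{proposition}

\begin{proof}
We first find an orthogonal basis of $b_\lambda$ made of invertible elements. Over $\bar k$, we have $l=\bar k^3$ and $b_\lambda$ is diagonal. Choose $e_1\in l^\times$ non-isotropic and such that $e_1^\perp$ is not alternating. The last condition is empty in characteristic $\ne2$ and excludes at most one line in characteristic $2$, so a general $e_1$ will do. The plane $e_1^\perp$ is not a coordinate plane of $\bar k^3$. Hence only finitely many of its lines are isotropic or spanned by a non-invertible element. Orthogonality is an involution on the lines of $e_1^\perp$, so we can complete $e_1$ by invertible elements $e_2,e_3$.

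The three products $e_2e_3$, $e_1e_3$, $e_1e_2$ lie in the plane $\tr(\lambda z)=0$. Dividing by $e_1e_2e_3$, we get a linear relation between $e_1^{-1},e_2^{-1},e_3^{-1}$. No coefficient is zero, since no two of the $e_i$ are proportional. After rescaling the $e_i$, we may assume
\[
e_1^{-1}+e_2^{-1}=e_3^{-1}.
\]
Put $x=e_3/e_1$ and $c=e_1e_2/e_3$. Then $1-x=e_3/e_2$ and
\[
e_1=c(1-x),\qquad e_2=cx,\qquad e_3=cx(1-x).
\]
So $x$ generates $l$, and $x(1-x)$ is invertible. The relations $b_\lambda(e_1,e_2)=b_\lambda(e_2,e_3)=0$ say that the linear form $z\mapsto\tr(\lambda c^2x(1-x)z)$ kills $1$ and $x$. It is thus a scalar multiple of the form $s$ above, whence $\lambda c^2\in k^\times\lambda(x)$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{th_crit}
Let $k\neq\mathbb F_2$ be a field. The following are equivalent:

(i) $G=\Aut(C)$ has a maximal torus of type $(k',l)$;

(ii) there is $x\in l$ with $x(1-x)\in l^\times$ and $C\cong(k',N(x),N(1-x))$.

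\noindent If $k$ is infinite, one can require in (ii) that $x$ generate $l$.
\end{theorem}

\begin{proof}
If $k$ is finite, all octonion algebras are split. Then (i) holds by (E2), and (ii) holds for any $x\in k\setminus\{0,1\}$. Assume that $k$ is infinite. By Lemmas \ref{lem_lambda}, \ref{lem_diag} and Proposition \ref{prop_all}, (i) is equivalent to (ii) with $x$ a generator.

Suppose finally that (ii) holds for an $x$ which is not a generator. Its eigenvalues are then $x_1,x_2,x_2$ with $x_1,x_2\in k$. Thus $C\cong(k',x_1,1-x_1)$, which is split, and (i) follows from (E2).
\end{proof}

This gives a list of all the types which occur in a given group.

\begin{corollary}
Assume that $k$ is infinite. The types of the maximal tori of $\Aut(C)$ are exactly the couples $(k',k[Y]/(f))$, where $C\cong(k',a,b)$ and
\[
f=Y(Y-1)(Y-c)+a(Y-1)+bY
\]
is separable, with $a,b\in k^\times$ and $c\in k$.
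\end{corollary}

\begin{proof}
These are the monic cubics with $f(0)=-a$ and $f(1)=b$. For the class $x$ of $Y$, this means $N(x)=a$ and $N(1-x)=b$.
\end{proof}

\section{Rationality}\label{s_rat}

Let $k$ be any field and let $T$ be a maximal torus of $G$, of type $(k',l)$. As in Lemma \ref{lem_lambda}, we have $C=k'\oplus E$ and $T\subset J=\SU(E,h)$.

\subsection{The unitary group}
The variety $J/T$ parametrizes orthogonal triangles in $\PP(E)$, and $T$ provides a base triangle. We show that a general triangle is determined by the lines which join its vertices to the corresponding base vertices.

\begin{proposition}\label{prop_unitary}
The variety $J/T$ is $k$-birational to $R_{l'/k}(\PP^1)$. In particular it is $k$-rational.
\end{proposition}

\begin{proof}
The space $E\otimes_kl$ is a module over $l\otimes_kl$. Write $l\otimes_kl=l\times l_1$, the first projection being the multiplication, and accordingly $E\otimes_kl=L\oplus M$. We let $l'$ act through $k'$ on $E$ and through $l$ on the second factor. Then $J$ acts $l'$-linearly, and $L$, $M$ are free $T$-stable submodules of ranks $1$ and $2$. Sending $g$ to the projection of $gL$ on $M$ defines a rational map over $k$
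\[
\varphi:J/T\dashrightarrow R_{l'/k}\bigl(\PP(M)\bigr).
\]
Both varieties are geometrically integral of dimension $6$. It is enough to construct a rational left inverse of $\varphi$ over $\bar k$.

So let $J=\SL_3$, with $T$ diagonal. The six factors of $l'$ correspond to the weights of the standard representation and of its dual. Write $g=(a_{ij})$ and $g^{-1}=(b_{ij})$. The class $gT$ is determined by the columns of $g$, each up to a scalar; this identifies $J/T$ with an open subset of $(\PP^2)^3$. The map $\varphi$ records the off-diagonal part of each column of $g$ and of each row of $g^{-1}$, each up to a scalar.

For $\{i,j,m\}=\{1,2,3\}$, the entry $(i,j)$ of $g^{-1}g$ gives
\[
a_{ij}\,b_{ii}+b_{ij}\,a_{jj}=-b_{im}a_{mj}.
\]
These are six \emph{linear} equations for the six diagonal entries $a_{jj}$, $b_{ii}$. Their determinant is, up to sign,
\[
D=a_{12}a_{23}a_{31}\,b_{21}b_{32}b_{13}-a_{21}a_{32}a_{13}\,b_{12}b_{23}b_{31}.
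\]
The system is compatible with rescaling the columns of $g$ and the rows of $g^{-1}$. Where $D\ne0$, Cramer's rule therefore recovers $gT$ from $\varphi(gT)$.

It remains to see that $D$ does not vanish identically. Let $P$ be the permutation matrix with entries $1$ at $(1,2),(2,3),(3,1)$, and choose $u\in\bar k^\times$ with $u^3\neq-1$. Take for $g$ a scalar multiple of $1+uP$. Then $g^{-1}$ is a scalar multiple of $1-uP+u^2P^2$. The first term of $D$ is non-zero and the second is zero.
\end{proof}

\subsection{The group of type $G_2$}

\begin{theorem}\label{th_rat}
For every maximal torus $T$ of a $k$-group $G$ of type $G_2$, the variety $G/T$ is $k$-rational. Hence $X$ is $k$-rational if and only if $X(k)\neq\emptyset$.
\end{theorem}

\begin{proof}
Let $z$ be a generator of $k'$. Let $\Sigma\subset C$ be the affine quadric of elements with the same trace and the same norm as $z$. It contains no scalar, even over $\bar k$, so it is smooth of dimension $6$.

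For a field $F/k$, the points of $\Sigma(F)$ are the embeddings $k'_F\to C_F$. The group $G(F)$ permutes them transitively \cite[33.21]{KMRT}, and the stabilizer of $z$ is $J$. Thus $\Sigma\cong G/J$. Taking $F=k(\Sigma)$, we see that $G\to\Sigma$ has a rational section. So $G/T$ is birational to $\Sigma\times J/T$. The quadric $\Sigma$ is rational because it has a smooth $k$-point, and $J/T$ is rational by Proposition \ref{prop_unitary}.

The last assertion follows from (E1) if $k$ is infinite, and from (E1) and (E2) if $k$ is finite.
\end{proof}

\section{Hasse principle}\label{s_hasse}

Let $O$ be a complete discrete valuation ring with residue field $\kappa$. Let $F$ be a function field in one variable over the fraction field of $O$; such a field is called semi-global. In this section $C,k',l$ and $X$ are defined over $F$.

If $\mathcal X$ is a regular projective model of $F$ over $O$ and $\xi$ is a point of its closed fibre $Y$, we denote by $F_\xi$ the fraction field of $\widehat{\mathcal O}_{\mathcal X,\xi}$. A valuation is divisorial if it comes from a point of codimension one on such a model.

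\subsection{Patching}
The local-global principle of \cite[Th.~3.7]{HHK1} requires $G$ to act transitively on the points of $X$ over every field, and this fails here. Weak approximation will take the place of that hypothesis.

\begin{proposition}\label{prop_patch}
If $X(F_\xi)\neq\emptyset$ for all $\xi\in Y$, then $X(F)\neq\emptyset$.
\end{proposition}

\begin{proof}
We use the fields $F_U$ and $F_\wp$ of \cite[\S3]{HHK2}. By \cite[Prop.~5.8]{HHK2}, each component of $Y$ has a dense affine open subset $U$, disjoint from the other components, such that $X$ has a point $x_U$ over $F_U$. The complement $\mathcal P$ of these subsets is finite. Each branch $\wp$ of $Y$ at a point $P\in\mathcal P$ lies on exactly one $U$. The field $F_\wp$ is the completion of $F_P$ at the discrete valuation $\wp$, and it contains $F_U$.

The group $G$ is $F$-rational. Indeed its variety of maximal tori is rational \cite[XIV.6.1]{SGA3}, and so are tori of dimension two \cite[\S4.9]{Vo}. We can therefore use the following two statements (\cite[Th.~3.6]{HHK1}, \cite[\S3]{HHK2}).

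(a) The field $F$ is the inverse limit of the fields $F_P,F_U,F_\wp$.

(b) For any family $g_\wp\in G(F_\wp)$, there are $g_P\in G(F_P)$ and $g_U\in G(F_U)$ such that $g_\wp=g_P^{-1}g_U$ for each branch $\wp$ at $P$ lying on $U$.

Fix $P\in\mathcal P$. By Theorem \ref{th_rat}, $X$ is smooth and rational over $F_P$. Hence $X(F_P)$ is dense in the product of the $X(F_\wp)$, taken over the branches at $P$. Each orbit $G(F_\wp)\,x_U$ is open in $X(F_\wp)$, because the orbit map is smooth. So there is $x_P\in X(F_P)$ such that, for every branch $\wp$ at $P$,
\[
x_P=g_\wp\,x_U\quad\text{with } g_\wp\in G(F_\wp).
\]
Apply (b) to these elements. Then $g_Px_P=g_Ux_U$ in each $X(F_\wp)$. As $X$ is affine, (a) shows that these points come from $X(F)$.
\end{proof}

\subsection{Two-dimensional local rings}
Let $R$ be a complete regular local ring of dimension two, with parameters $\pi_1,\pi_2$ and residue characteristic $\neq2,3$. Put $A=R[1/\pi_1\pi_2]$. Let $F_R$ be the fraction field of $R$ and $\mathcal K$ its completion at $\pi_1$. The field $\mathcal K$ is henselian for a valuation with value group $\ZZ^2$ and with the same residue field as $R$.

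A diagonal quadratic form with entries in $A^\times$ can be written $q_0\perp\pi_1q_1\perp\pi_2q_2\perp\pi_1\pi_2q_3$, where the $q_i$ have entries in $R^\times$. Springer's theorem and Hensel's lemma then give:

\smallskip
$(*)$ If such a form is isotropic (resp.\ hyperbolic) over $\mathcal K$, it is so over $F_R$.

\begin{lemma}\label{lem_local}
Assume that, over $F_R$, we have $k'=F_R[\sqrt d]$ and $C=(k',a,b)$ with $d,a,b\in A^\times$, and that $l$ comes from a finite \'etale $A$-algebra. If $X(\mathcal K)\neq\emptyset$, then $X(F_R)\neq\emptyset$.
\end{lemma}

\begin{proof}
Suppose first that $l$ is not a field, and let $\delta\in A^\times$ be its discriminant. Let $n^0$ be the pure part of the norm of $C$. The algebra $C$ is split by adjoining $\sqrt c$ if and only if $n^0\perp\langle c\rangle$ is isotropic. We conclude by (E3) and $(*)$, with $c=d$ and $c=d\delta$.

Suppose now that $l$ is a field. Its Galois closure has degree dividing $6$, so it is tame. By Abhyankar's lemma \cite[XIII.5.3]{SGA1}, the inertia subgroup of the tame fundamental group of $A$ is a product of groups $\ZZ_p(1)^2$. Its image in $S_3$ is a normal subgroup of a transitive group and is abelian, so it has order $1$ or $3$.

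If the order is $3$, this image is isomorphic to $\mu_3$ as a Galois module, and the cover is a $\mu_3$-torsor. Hence $l=F_R(\sqrt[3]{u\pi_1^i\pi_2^j})$, where $u\in R^\times$ and $i,j$ are not both divisible by $3$. Then $l\otimes\mathcal K$ is a totally ramified cubic extension of $\mathcal K$, and all its square classes come from $\mathcal K$. So over $\mathcal K$ the algebra $C_\lambda$ does not depend on $\lambda$. It is split, since $b_\lambda$ is isotropic for $\lambda=1/f'(x)$ with $x$ a generator. By Lemma \ref{lem_lambda}, $C$ splits over $\mathcal K$. It splits over $F_R$ by $(*)$, and (E2) applies.

If the order is $1$, then $l$ is the fraction field of a finite \'etale local $R$-algebra $R_1$. The square classes of $l\otimes\mathcal K$ are generated by $R_1^\times,\pi_1,\pi_2$. By Lemma \ref{lem_lambda}, we thus have $C\cong C_\lambda$ over $\mathcal K$ for some $\lambda\in R_1^\times$. The form $b_\lambda$ is unimodular over $R$, so it has a diagonalization with entries in $R^\times$. We apply $(*)$ to the difference of the norms of $C$ and $C_\lambda$, and get $C\cong C_\lambda$ over $F_R$.
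\end{proof}

\subsection{Valuations}

\begin{theorem}\label{th_hasse}
Let $G$ be a group of type $G_2$ over a semi-global field $F$, and let $(k',l)$ be any type.

(1) We have $X(F)\ne\emptyset$ if and only if $X(F_v)\neq\emptyset$ for every rank one valuation $v$ of $F$ whose ring contains $O$.

(2) If $\operatorname{char}\kappa\neq2,3$, it is enough that $X(F_v)\neq\emptyset$ for every divisorial valuation $v$.
\end{theorem}

\begin{proof}
(1) By \cite[Th.~2.5]{HHKP}, a smooth $F$-variety with points over all these $F_v$ has points over all the $F_\xi$ for some regular model. We apply Proposition \ref{prop_patch} to that model.

(2) Write $k'=F[\sqrt d]$ and $C=(k',a,b)$. By resolution of singularities, there is a regular model $\mathcal X$ with a strict normal crossings divisor outside which $d,a,b$ are units and $l$ extends to an \'etale cover. If $\xi$ is a generic point of $Y$, then $F_\xi$ is a divisorial completion, so $X(F_\xi)\ne\emptyset$.

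If $\xi$ is closed, choose parameters $\pi_1,\pi_2\in\mathcal O_{\mathcal X,\xi}$ such that the divisor is locally contained in $\pi_1\pi_2=0$. Put $R=\widehat{\mathcal O}_{\mathcal X,\xi}$. The field $\mathcal K$ contains the completion of $F$ at the divisorial valuation defined by $\pi_1$. Lemma \ref{lem_local} gives $X(F_\xi)\neq\emptyset$, and Proposition \ref{prop_patch} applies again.
\end{proof}

\section{Zero-cycles of degree one}\label{s_cycle}

\subsection{The classification}
We now allow $G$ to be any absolutely simple group. Types are written in the notation of Tits \cite{Ti}, with the identifications $B_2=C_2$ and $D_3=A_3$.

\begin{theorem}\label{th_cycle}
(1) Let $G$ be of type ${}^1\!A_n$ or $B_2$ over a field $k$. A variety of embeddings for $G$ with a zero-cycle of degree one has a $k$-point.

(2) For every other type, there are a group $G$ of that type over $K=\QQ(t)$ and a variety of embeddings $X$ for $G$ with the following properties. It has a point over $K(\sqrt{-1})$ and a point over an extension of $K$ of odd degree, but $X(\QQ((t)))=\emptyset$.
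\end{theorem}

Part (1) is proved in \S\ref{ss_pos}, and part (2) in \S\S\ref{ss_ram}--\ref{ss_levi}.

\subsection{The types ${}^1\!A_n$ and $B_2$}\label{ss_pos}
In type ${}^1\!A_n$, we may take $G=\SL_1(B)$ for a central simple algebra $B$. An oriented type is an \'etale algebra $E$ of degree $n+1$. We have $X(F)\neq\emptyset$ if and only if $E_F$ embeds in $B_F$ as a maximal \'etale subalgebra, that is, if and only if $E\otimes_kF$ splits $B$. In that case $[F:k]$ kills the Brauer class of $B_E$. A zero-cycle of degree one therefore forces $B_E$ to be split.

In type $B_2$, we may take $G=\SO(V,q)$ with $\dim V=5$. The Weyl group is the group of permutations of the four long roots which commute with $-1$. So a type consists of a quadratic \'etale $k$-algebra $Z$ and a quadratic \'etale $Z$-algebra $M$.

Every maximal torus lies in $\SO(V_1)$, where the non-degenerate hyperplane $V_1$ is the sum of the weight spaces of non-zero weight. The roots of $\SO(V_1)$ are the long roots. If $V_1$ has discriminant algebra $Z$, then $Q=C_0(V_1)$ is a quaternion $Z$-algebra Brauer equivalent to $C_0(q)\otimes Z$, and $\Spin(V_1)=R_{Z/k}\SL_1(Q)$. The maximal tori of this group correspond to the quadratic \'etale $Z$-subalgebras of $Q$. Hence $X(F)\ne\emptyset$ if and only if

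(a) $V_F$ has a non-degenerate hyperplane with discriminant algebra $Z_F$, and

(b) $M\otimes_kF$ splits $C_0(q)$.

\noindent Condition (b) descends along extensions of odd degree, since $C_0(q)$ has exponent at most $2$. Condition (a) descends by Springer's theorem \cite[18.5]{EKM}, because it expresses the isotropy of a fixed form of dimension $6$, as we now check.

In characteristic $\neq2$, with $Z=k[\sqrt z]$, this form is $q\perp\langle-z\det q\rangle$. In characteristic $2$, scale $q$ so that $q=q_0\perp\langle1\rangle$, and let $z$ be the Artin--Schreier class of $Z$. The non-degenerate hyperplanes carry the forms $q_0+b_{q_0}(u,\cdot)^2$, whose Arf invariants are $\Arf(q_0)+q_0(u)$. The form is then $q_0\perp[1,z+\Arf(q_0)]$. This proves (1).

\subsection{Ramified twists of compact groups}\label{ss_ram}
Put $\Gamma=\Gal(\overline\QQ/\QQ)$. Let $H$ be an adjoint absolutely simple $\QQ$-group such that $H(\RR)$ is compact. Let $S$ be a maximal torus, with root system $\Phi$, Weyl group $W$ and Galois action $\rho:\Gamma\to\Aut(\Phi)$. Since $H$ is adjoint, the points of $S$ are the characters of $\ZZ\Phi$, and $\Aut(\Phi)$ acts on them. We are given $x\in S(\QQ)$ of order $2$ and $w\in W$ of odd order $m$, and we assume:

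\smallskip
(H1) the absolute Galois group of $\QQ(\sqrt{-1})$ preserves a basis of $\Phi$;

(H2) $w$ commutes with $\rho(\Gamma)$;

(H3) $w$ fixes no $\Aut(\Phi)$-conjugate of $x$.
\smallskip

Choose a cyclic extension $l/\QQ$ of degree $m$, linearly disjoint from the splitting field of $S$. Let $\chi:\Gamma\to\langle w\rangle$ be a surjection defining $l$. Let $\Psi$ be the root datum of $(H,S)$ with the Galois action $\rho\chi$; it has a natural orientation, since $w\in W$. Let $G$ be the twist of $H_K$ by the homomorphism $\Gal(K(\sqrt t)/K)\to\{1,x\}$ onto $\{1,x\}$, and let $X$ be the variety attached to $(G,\Psi_K)$.

\begin{proposition}\label{prop_ram}
The variety $X$ has points over $K(\sqrt{-1})$ and over $l(t)$. Over $\QQ((t))$, the group $G$ has no maximal torus whose twisted root datum is isomorphic to $\Psi$, whatever the orientation.
\end{proposition}

\begin{proof}
Since $x\in S$, the torus $S_K$ lies in $G$, with the same Galois action on its roots. It gives a point of $X$ over $l(t)$. By (H1), $G$ is quasi-split over $K(\sqrt{-1})$, and (E2) gives the other point.

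Suppose that $T$ is a maximal torus over $\QQ((t))$ with root datum $\Psi$. Put $s=\sqrt t$, $O=\QQ[[s]]$ and $L=\QQ((s))$. We identify $G_L$ with $H_L$. The non-trivial element of $\Gal(L/\QQ((t)))$ then acts by $\tau=\Int(x)\circ\sigma$, where $\sigma(s)=-s$.

We first extend $T_L$ over $O$. Put $\mathfrak h=\Lie(H)$. The lattice $\Lambda=\Lie(T_L)\cap(\mathfrak h\otimes O)$ is a direct summand of $\mathfrak h\otimes O$. Its reduction modulo $s$ is a commutative subalgebra of $\mathfrak h$ whose dimension is the rank of $H$. As $\mathfrak h\otimes\RR$ is compact, this is a Cartan subalgebra. So $\Lambda$ contains an element with regular semisimple reduction. The centralizer of this element is a maximal torus $\mathcal T$ of $H_O$ with generic fibre $T_L$. Being the closure of $T_L$, it is stable under $\tau$. Let $\overline T\subset H$ be its special fibre.

Choose a finite Galois extension $E/\QQ$ such that $\mathcal T$ splits over $E[[s]]$ and $T$ splits over $E((t))$. The character groups of the two fibres of $\mathcal T$ are identified, compatibly with the roots, with $\Gal(E/\QQ)$ and with $\tau$. Thus $\overline T$ has twisted root datum $\Psi$. Moreover $\tau$ acts trivially on the characters of $T$, since they are defined over $E((t))$. On the special fibre, $\tau$ is $\Int(x)$. Hence $x$ centralizes $\overline T$, that is, $x\in\overline T(\QQ)$.

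Both $S$ and $\overline T$ are now maximal tori of the centralizer of $x$. Over $\overline\QQ$ they are conjugate by an element which fixes $x$. Transporting the Galois action from $\overline T$ to $S$, we find that an $\Aut(\Phi)$-conjugate of $\rho\chi$ fixes $x$. Take $\gamma\in\Gamma$ with $\rho(\gamma)=1$ and $\chi(\gamma)=w$. This contradicts (H3).
\end{proof}

\subsection{Choice of the data}\label{ss_data}
Start with a pinned split adjoint $\QQ$-group. Let $\Omega$ be its group of pinned automorphisms and $\theta$ its Chevalley involution, which inverts the split torus and commutes with $\Omega$. Twist by $\theta$ through $\QQ(\sqrt{-1})$, and by a homomorphism $\phi:\Gamma\to\Omega$ which factors through a totally real field. We get a couple $(H,S)$ with $H(\RR)$ compact. Here $\rho=\epsilon\phi$, where $\epsilon:\Gamma\to\{\pm1\}$ is the character of $\QQ(\sqrt{-1})$. So (H1) holds, and an element of order $2$ of $S$ is rational when it is fixed by $\phi(\Gamma)$. We take $\phi=1$ unless otherwise stated.

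\smallskip
\noindent{\it Types $A_{n-1},B_n,C_n$ with $n\geq3$, and $D_n$ with $n\geq4$.}
We use the standard coordinates $\varepsilon_1,\dots,\varepsilon_n$. For $I\subset\{1,\dots,n\}$, let $x_I$ be the restriction to $\ZZ\Phi$ of the character equal to $-1$ on $\varepsilon_i$ for $i\in I$, and to $1$ for $i\notin I$. Take $x=x_{\{1,3\}}$ and $w=(1\,2\cdots m)$, where $m\geq3$ is the largest odd integer $\leq n$.

The $\Aut(\Phi)$-conjugates of $x$ are the $x_I$ with $|I|=2$. This is true also for $D_4$, where $x$ equals $-1$ on every simple root and so is fixed by $\Omega$. If $w$ fixes $x_I$, evaluation on the roots $\varepsilon_i-\varepsilon_j$ shows that $w(I)$ is $I$ or its complement. As $w$ has odd order, $w(I)=I$. But a $w$-stable set has $0$, $1$, $m$ or $m+1$ elements. This proves (H3).

We obtain the types ${}^2\!A_{n-1}$, $B_n$, $C_n$, the type ${}^2\!D_n$ for $n$ odd, and the type ${}^1\!D_n$ for $n$ even. To get ${}^2\!D_n$ for $n$ even, let $\phi(\Gamma)$ be generated by $\varepsilon_n\mapsto-\varepsilon_n$. This map fixes $x$ and commutes with $w$.

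\smallskip
\noindent{\it Types ${}^3\!D_4$ and ${}^6\!D_4$.}
Let $\phi$ be given by a totally real cubic field, cyclic or not. Keep the same $x$, and take $w$ of order $3$ in $W^\Omega\cong W(G_2)$. Since $|W|=2^6\cdot3$, the group $\langle w\rangle$ is conjugate to $\langle(1\,2\,3)\rangle$. So (H3) still holds.

\smallskip
\noindent{\it Types $G_2$, $F_4$, ${}^2\!E_6$, $E_8$.}
The root system has a subsystem of full rank whose components are all of type $A_2$. Let $w$ be a Coxeter element of that subsystem. Then $1+w+w^2=0$ on $\ZZ\Phi$, so $w$ fixes no element of order $2$ of $S$. Any $x$ will do.

\smallskip
\noindent{\it Type $E_7$.}
Let $w$ be a Coxeter element of a subsystem of type $3A_2$. It has order $3$ and its fixed lattice has rank one, so it fixes exactly one of the $127$ elements of order $2$ of $S$. The group $\Aut(\Phi)=W$ is not transitive on these elements, because $127$ does not divide its order. Take $x$ outside the orbit of the fixed one.

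\subsection{The remaining inner types}\label{ss_levi}
Only ${}^1\!D_{n+1}$, for $n\ge4$ even, and ${}^1\!E_6$ are left. Apply Proposition \ref{prop_ram} to the adjoint orthogonal group of the sum of $2n$ squares. We take for $S$ the image of $\SO(2)^n$, and $x,w$ as in \S\ref{ss_data}. The resulting group $G$ is the adjoint group of
\[
q=\langle t,t,t,t\rangle\perp\langle1,\dots,1\rangle,
\]
a form of dimension $2n$ which is anisotropic over $\QQ((t))$.

For ${}^1\!D_{n+1}$, let $G_1=\SO(q\perp\langle1,-1\rangle)$. For ${}^1\!E_6$, take $n=4$, so that $q$ is the norm of an octonion algebra $C$. Let then $G_1$ be the group of isometries of the cubic norm of the Albert algebra $H_3(C)$; it has $K$-rank $2$ and anisotropic kernel $\Spin(q)$ \cite{Ti}. In both cases, let $A$ be a maximal $K$-split torus of $G_1$ and $M$ its centralizer. The connected centre of $M$ is $A$, its adjoint group is $G$, and $A$ remains maximal split over $\QQ((t))$.

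Let $S_1\subset M$ be the preimage of $S_K$. Twist the root datum of $(G_1,S_1)$ by $\chi$, viewing $w$ in the Weyl group of $M$. Call the result $\Psi_1$, and let $X_1$ be its variety of embeddings. The torus $S_1$ gives a point of $X_1$ over $l(t)$. It splits over $K(\sqrt{-1})$, so $X_1$ has a point over that field by (E2).

Suppose that $G_1$ has a maximal torus $T_1$ over $\QQ((t))$ with root datum $\Psi_1$. The Galois action on $\Psi$ contains $-1$, so the maximal split subtorus of $T_1$ has the same dimension as $A$. After conjugation it equals $A$, and then $T_1\subset M$. The roots of the image of $T_1$ in $G$ are the roots of $T_1$ which vanish on this split subtorus. The image therefore has root datum $\Psi$, contrary to Proposition \ref{prop_ram}. This completes the proof of Theorem \ref{th_cycle}. \qed

\begin{thebibliography}{HHKP}

\bibitem[AFR]{AFR} D. Anderson, M. Florence, Z. Reichstein, {\it The Lie algebra of type $G_2$ is rational over its quotient by the adjoint action}, C. R. Math. Acad. Sci. Paris 351 (2013); arXiv:1308.5940.

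\bibitem[BLP1]{BLP1} E. Bayer-Fluckiger, T.-Y. Lee, R. Parimala, {\it Embeddings of maximal tori in classical groups and explicit Brauer--Manin obstruction}, J. Eur. Math. Soc. 20 (2018).

\bibitem[BLP2]{BLP2} E. Bayer-Fluckiger, T.-Y. Lee, R. Parimala, {\it Embeddings of maximal tori in classical groups, odd degree descent and Hasse principles}, arXiv:2109.12532.

\bibitem[BGL]{BGL} C. Beli, P. Gille, T.-Y. Lee, {\it On maximal tori of algebraic groups of type $G_2$}, Pacific J. Math. 279 (2015). We use the numbering of arXiv:1411.6808.

\bibitem[CTPS]{CTPS} J.-L. Colliot-Th\'el\`ene, R. Parimala, V. Suresh, {\it Patching and local-global principles for homogeneous spaces over function fields of $p$-adic curves}, Comment. Math. Helv. 87 (2012), 1011--1033.

\bibitem[EKM]{EKM} R. Elman, N. Karpenko, A. Merkurjev, {\it The algebraic and geometric theory of quadratic forms}, AMS, 2008.

\bibitem[Fi]{Fi} A. Fiori, {\it Classification of certain subgroups of $G_2$}, arXiv:1501.03431.

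\bibitem[FS]{FS} A. Fiori, F. Scavia, {\it Embeddings of maximal tori in groups of type $F_4$}, arXiv:1906.03282.

\bibitem[Fl]{Fl} M. Florence, {\it Z\'ero-cycles de degr\'e un sur les espaces homog\`enes}, Int. Math. Res. Not. (2004).

\bibitem[HKRT]{HKRT} D. Haile, M.-A. Knus, M. Rost, J.-P. Tignol, {\it Algebras of odd degree with involution, trace forms and dihedral extensions}, Israel J. Math. 96 (1996).

\bibitem[HHKP]{HHKP} D. Harbater, J. Hartmann, V. Karemaker, F. Pop, {\it A comparison between obstructions to local-global principles over semi-global fields}, arXiv:1903.08007.

\bibitem[HHK1]{HHK1} D. Harbater, J. Hartmann, D. Krashen, {\it Applications of patching to quadratic forms and central simple algebras}, Invent. Math. 178 (2009).

\bibitem[HHK2]{HHK2} D. Harbater, J. Hartmann, D. Krashen, {\it Local-global principles for torsors over arithmetic curves}, Amer. J. Math. 137 (2015), 1559--1612.

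\bibitem[Ho]{Ho} N. Hooda, {\it Embeddings of rank-2 tori in algebraic groups}, arXiv:1502.01863.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost, J.-P. Tignol, {\it The book of involutions}, AMS, 1998.

\bibitem[KP]{KP} A. Kuznetsov, Yu. Prokhorov, {\it Rationality over nonclosed fields of Fano threefolds with higher geometric Picard rank}, J. Inst. Math. Jussieu 23 (2024).

\bibitem[Le]{Le} T.-Y. Lee, {\it Embedding functors and their arithmetic properties}, Comment. Math. Helv. 89 (2014).

\bibitem[Pa]{Pa} R. Parimala, {\it Homogeneous varieties --- zero-cycles of degree one versus rational points}, Asian J. Math. 9 (2005).

\bibitem[PR]{PR} G. Prasad, A. Rapinchuk, {\it Local-global principles for embedding of fields with involution into simple algebras with involution}, Comment. Math. Helv. 85 (2010).

\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224.

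\bibitem[SGA3]{SGA3} M. Demazure, A. Grothendieck, {\it Sch\'emas en groupes}, Lecture Notes in Math. 151--153.

\bibitem[Ti]{Ti} J. Tits, {\it Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966), 33--62.

\bibitem[To]{To} B. Totaro, {\it Splitting fields for $E_8$-torsors}, Duke Math. J. 121 (2004).

\bibitem[Vo]{Vo} V. E. Voskresenski\u{\i}, {\it Algebraic groups and their birational invariants}, AMS, 1998.

\end{thebibliography}

\end{document}
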